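\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb G}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Inverse scattering for arbitrary lattice defects]{Inverse scattering for arbitrary local perturbations of periodic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a locally perturbed periodic lattice, the S-matrix is known to determine the graph and the potential among perturbations satisfying the Two-Points Condition. We prove uniqueness for every perturbation and for an open dense set of potentials of full measure. The competing perturbation and its potential are arbitrary, and any infinite set of admissible energies suffices. Only the values of the potential on a combinatorially defined core are restricted, and the core is empty under the Two-Points Condition. The same holds for equilateral quantum graphs with unknown $\delta$-couplings. Exceptional potentials do occur, and in the discrete problem finitely many energies never suffice.
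\end{abstract}

\maketitle

\section{Introduction}

\subsection{The goal of this work}
A crystal with a defect can be modelled by a graph $\Gamma$ obtained from a periodic lattice $\Gamma_0$ by replacing a finite part $\Omega$ with another finite graph $G$. A particle is then governed either by the discrete Hamiltonian
\begin{equation}\label{ham}
(\widehat H u)(v)=-\frac1{d_v}\sum_{w\sim v}u(w)+q_vu(v),\qquad d_v=\deg v,
\end{equation}
with a real potential $q$ supported in $G$, or by a quantum graph Hamiltonian on the edges of $\Gamma$, with $\delta$-couplings $C_v$ at the vertices.

Ando, Isozaki and Morioka \cite{AIM18} reduced the inverse scattering problem for \eqref{ham} to an inverse boundary value problem on $G$. Using this and \cite{BILL}, Bl{\aa}sten, Exner, Isozaki, Lassas and Lu \cite[Theorem 5.10]{BEILL} proved that the S-matrix at all energies determines $\Gamma$ and $q$ within the class of perturbations satisfying the Two-Points Condition. This condition is imposed on both of the graphs being compared. It is also easy to violate: attaching one pendant vertex is enough.

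We keep the lattices and the Hamiltonian of that theorem and allow every perturbation. The \emph{core} of $\Gamma$ is the largest set $F\subset G$ such that no vertex outside $F$ has exactly one neighbour in $F$. Our main result is the following (Theorem \ref{main}).

\begin{itemize}
\item For every perturbation $\Gamma$ there is an open dense set $\mathcal U\subset\RR^F$ of full measure such that, if $q|_F\in\mathcal U$, the S-matrix on any infinite set of admissible energies determines $\Gamma$ and $q$. Uniqueness holds among all perturbations in $\Omega$, with any number of vertices and any potential.
\end{itemize}

If the core is empty, there is no restriction on $q$. This is so under the Two-Points Condition, so the result contains \cite[Theorem 5.10]{BEILL}. It is also so for the Stone--Wales defect and the common reconstructed divacancies of graphene (Corollary \ref{graphene}). On the square and hexagonal lattices, $\Omega$ need not be known. For an arbitrary defect, the theorem applies almost surely if the values $q_v$, $v\in G$, are independent random variables without atoms. Even for exceptional $q$, each competing graph carries at most finitely many potentials with the given S-matrix.

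For equilateral quantum graphs, \cite[Theorem 7.2]{BEILL} assumes the Two-Points Condition for both graphs and a known constant value of $C_v/d_v$. We obtain the following extension (Theorem \ref{quantum}).

\begin{itemize}
\item Write $C_v/d_v=\kappa+q_v$, where $\kappa$ is the value outside the defect. If $q|_F\in\mathcal U$, the S-matrix determines the graph and all the couplings.
\end{itemize}

One would like to have uniqueness for all defects and all potentials. This is false, even for defects with the unique continuation property. We also show that the exceptional set can contain a hyperplane, that finitely many energies never suffice for \eqref{ham}, and that the spectral assumptions on $\Gamma_0$ cannot simply be omitted. We do not describe the exceptional set explicitly. In particular, for a nonempty core we do not decide whether $0\in\mathcal U$.

The main step treats potentials with algebraically independent values. A field embedding makes such a potential arbitrarily large without destroying the equality of the data. The competing potential becomes complex, and the competing graph might have additional vertices whose contributions cancel. We exclude these vertices one level at a time, by computing residues and counting edges.

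\subsection{Plan of the work}
The argument has four parts.
\begin{enumerate}
\item Graphs with boundary, the Dirichlet-to-Neumann (D-N) map and the core (\S\ref{prelim}).
\item The inverse boundary value problem (\S\ref{finite}): reduce to the core, treat algebraically independent potentials, and pass to an open set.
\item Inverse scattering for \eqref{ham}, and the counterexamples (\S\ref{scat}).
\item Inverse scattering for quantum graphs (\S\ref{qg}).
\end{enumerate}
Statements of \cite{BEILL} are numbered as in its 2022 arXiv version. The assumptions and the main notations are introduced in the following places.

\begin{center}
\begin{tabular}{|cc|cc|cc|}\hline
(C-1), (C-2) & \S\ref{coresec} & (D-1)--(D-4) & \S\ref{lattices} & $\mathcal I$ & \S\ref{lattices}\\ \hline
$|v|$, $G_k$, $\pi(x)$ & \S\ref{dnsec} & $\Psi$, $\Lambda$ & \eqref{dn} & $u_x$ & \eqref{rec}\\ \hline
\end{tabular}
\end{center}

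\section{Graphs with boundary and their cores}\label{prelim}

\subsection{The D-N map}\label{dnsec}
A \emph{graph with boundary} $\GG$ is a finite simple graph whose vertices are divided into an interior $G$ and a boundary $Z$. We require that no edge has both ends in $Z$, and that every interior vertex is joined to $Z$ by a path. Boundary vertices may have any degree, including zero. The \emph{level} $|v|$ of a vertex is its distance from $Z$, and $G_k$ is the set of vertices of level $k$, so that $G_0=Z$. For $x\in G$, let $\pi(x)$ be the nonempty set of its neighbours of level $|x|-1$.

Let $A$ and $B$ be the $G\times G$ and $G\times Z$ blocks of the adjacency matrix, and let $D=\operatorname{diag}(d_x)_{x\in G}$. We identify a potential $q\in\CC^G$ with a diagonal matrix and put $H_q=q-D^{-1}A$. For real $q$ this matrix is self-adjoint for the inner product $\langle f,g\rangle=\sum_x d_xf_x\overline{g_x}$. Given $s\in\CC^Z$, define
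\begin{equation}\label{dn}
\begin{split}
\Psi(\lambda;q)&=\big(D(q-\lambda)-A\big)^{-1}Bs,\\
\Lambda(\lambda;q)&=B^T\big(D(q-\lambda)-A\big)^{-1}B.
\end{split}
\end{equation}
Thus $\Psi$, extended by $s$ on $Z$, solves the Dirichlet problem
\[
d_x(q_x-\lambda)\Psi_x=\sum_{v\sim x}\Psi_v,\qquad x\in G,
\]
and $(\Lambda s)_z=\sum_{x\sim z}\Psi_x$. We call the rational matrix function $\Lambda$ the D-N map. The resolvent identity gives
\begin{equation}\label{resid}
s^T\big(\Lambda(\lambda;q)-\Lambda(\lambda;p)\big)s=\sum_{x\in G}d_x(p_x-q_x)\Psi_x(\lambda;q)\Psi_x(\lambda;p).
\end{equation}
If $s=\one$ is the vector of ones and $b=D^{-1}B\one$, then
\begin{equation}\label{herg}
\Psi=(H_q-\lambda)^{-1}b,\qquad \one^T\Lambda\one=\langle (H_q-\lambda)^{-1}b,b\rangle .
\end{equation}

In the proofs we delete parts of a graph while retaining the original degrees. A \emph{truncated graph} is a graph with boundary together with integers $d_v\ge\deg v$, $v\in G\cup Z$, which are used in $D$ in place of the degrees. Formulas \eqref{dn}--\eqref{herg} apply to it unchanged.

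\begin{definition}
Two (possibly truncated) graphs $\GG,\GG'$ \emph{have the same boundary} if $Z=Z'$ and $d_z=d_z'$ for all $z\in Z$. Let $\GG$ be a graph with boundary and $q\in\RR^G$. The pair $(\GG,q)$ is \emph{rigid} if the following holds: whenever a graph $\GG'$ with the same boundary and a potential $q'\in\RR^{G'}$ satisfy $\Lambda'(\cdot\,;q')=\Lambda(\cdot\,;q)$, there is an isomorphism $\GG\to\GG'$ which fixes $Z$ pointwise and carries $q$ to $q'$.
\end{definition}

\subsection{The core}\label{coresec}
A point of a set $S\subset G$ is called extreme if it is the unique point of $S$ nearest to some $z\in Z$. The conditions used in \cite{BEILL} are the following, the second being the Two-Points Condition.

\smallskip
\noindent\textbf{(C-1)} Every boundary vertex has exactly one neighbour.

\noindent\textbf{(C-2)} Every $S\subset G$ with $\sharp S\ge2$ has at least two extreme points.
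\smallskip

Following \cite{FH}, we call $F\subset G$ a \emph{fort} if no vertex of $(G\cup Z)\setminus F$ has exactly one neighbour in $F$. We allow $F=\emptyset$. A union of forts is a fort, so there is a largest one, which we call the \emph{core} of $\GG$. In combinatorial language, the core is empty exactly when $Z$ is a zero forcing set.

\begin{lemma}\label{twopoints}
If (C-2) holds, the core is empty.
\end{lemma}

\begin{proof}
Every nonempty $F\subset G$ has an extreme point $x$, say with respect to $z$; for $\sharp F=1$ this is trivial. The vertex preceding $x$ on a shortest path from $z$ is outside $F$, and $x$ is its only neighbour in $F$.
\end{proof}

\section{Inverse boundary value problem for a finite graph}\label{finite}

On a known graph, measurements on a zero forcing set determine the coefficients \cite{BM,WTC}. For unknown graphs, Kaplun \cite{K} recently gave a finite procedure which lists all Kirchhoff graphs with a given response and with edge lengths in a given set $h\mathbb N$. The observation behind Lemma \ref{peel} is one step of that procedure, with zero vertex potential. Generic uniqueness theorems for metric graphs \cite{GS,KS} rest on rationally independent edge lengths, which are not available here.

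We call a vector \emph{generic} if its coordinates are algebraically independent over $\QQ$. Transferring an identity from one generic point to another is a familiar device in rigidity theory \cite{C}. Expansions over walks for large potentials are also standard; they are used in \cite{JM} to obtain generic spectral properties of a fixed graph.

\subsection{Reduction to the core}
For $x\in G$, let $\GG^x$ be obtained by declaring $x$ a boundary vertex and deleting the edges from $x$ to $Z$.

\begin{lemma}\label{peel}
Let $(\GG,q)$ and $(\GG',q')$ have the same boundary and the same D-N map. Suppose that $d_z=1$ for some $z\in Z$, and identify the neighbours of $z$ in the two graphs, calling this vertex $x$. Then $d_x=d'_x$, $q_x=q'_x$, and $x$ has the same boundary neighbours in both graphs. Moreover, $\GG^x$ and $(\GG')^x$ have the same boundary and the same D-N map.
\end{lemma}

\begin{proof}
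As $\lambda\to\infty$, we have, for $w\in Z$,
\[
\Lambda_{zz}=-\frac1{d_x\lambda}-\frac{q_x}{d_x\lambda^2}+O(\lambda^{-3}),\qquad
\Lambda_{zw}=-\frac{B_{xw}}{d_x\lambda}+O(\lambda^{-2}).
\]
This proves everything except the equality of the new D-N maps. Let $\lambda$ be large, $s\in\CC^Z$ and $t=(\Lambda s)_z=\Psi_x$. The function $\Psi$ also solves the Dirichlet problem on $\GG^x$ with boundary value $(s,t)$. Hence the D-N map $\Lambda^x$ of $\GG^x$ satisfies
\[
\big(\Lambda^x(s,t)\big)_w=(\Lambda s)_w-B_{xw}t,\qquad
\big(\Lambda^x(s,t)\big)_x=d_x(q_x-\lambda)t-(Bs)_x .
\]
Also $\Lambda^x(\delta_z,0)=0$, since $z$ is isolated in $\GG^x$. The same formulas hold for $(\GG')^x$. As $\Lambda_{zz}\ne0$, the vectors $(s,(\Lambda s)_z)$ together with $(\delta_z,0)$ span $\CC^{Z\cup\{x\}}$.
\end{proof}

\subsection{Large potentials}
Consider a truncated graph with a complex potential $p$, and fix $s\in\CC^Z$. For small $\eps\in\CC\setminus\{0\}$ put
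\[
U(\mu)=\Psi(\mu/\eps;p/\eps),\quad m(\mu;p)=\eps\, s^T\Lambda(\mu/\eps;p/\eps)s,\quad \omega_x=\frac1{d_x(p_x-\mu)}.
\]
Expanding $(D(p-\mu)-\eps A)^{-1}$ in a Neumann series, we find
\begin{equation}\label{walks}
m(\mu;p)=\sum_{\ell\ge2}\eps^\ell\sum_{v_0\sim\dots\sim v_\ell}s_{v_0}\,\omega_{v_1}\cdots\omega_{v_{\ell-1}}\,s_{v_\ell}.
\end{equation}
Here the walks have their ends in $Z$ and all other vertices in $G$.

Suppose that $\eps\to0$ and $p\to\xi\in(\CC\cup\{\infty\})^G$. On compact subsets of $\CC\setminus\{\xi_x;\,x\in G\}$ the $\omega_x$ are eventually uniformly bounded. Therefore the walks of length at least $\ell$ contribute $O(|\eps|^\ell)$ to \eqref{walks}. For the same reason $\eps^{-|x|}U_x\to u_x$ uniformly on these sets, where $u_x$ is the sum over shortest paths from $Z$ to $x$ defined by
\begin{equation}\label{rec}
u_z=s_z\quad(z\in Z),\qquad u_x(\mu)=\frac1{d_x(\xi_x-\mu)}\sum_{w\in\pi(x)}u_w(\mu)\quad(x\in G).
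\end{equation}

\begin{lemma}\label{indep}
Let $\xi=q$, where the vector $(s,q)$ is generic.

\noindent(1) For $x\in G$, let $W=\{w\in G\cup Z;\ |w|\le|x|,\ w\ne x\}$. The functions $u_w$, $w\in W$, are regular at $q_x$, and their values there are algebraically independent over $\QQ$. The function $u_x$ has a simple pole at $q_x$.

\noindent(2) Let $k\ge1$, $\eta_x\in\CC$ and $c_{xy}\in\QQ$. If
\[
\sum_{1\le|x|\le k}\eta_xu_x^2+\sum_{\{x,y\}\subset G_k,\ x\ne y}c_{xy}u_xu_y\equiv0,
\]
then all $\eta_x$ and $c_{xy}$ vanish.
\end{lemma}

\begin{proof}
(1) Regularity is clear from \eqref{rec}. Put $t_w=u_w(q_x)$ and $W_j=\{w\in W;\,|w|\le j\}$. We claim that
\[
\QQ\big(q_x,\,(t_w)_{w\in W_j}\big)=\QQ\big(q_x,\,s,\,(q_w)_{w\in W_j\cap G}\big).
\]
The field on the right has transcendence degree $1+\sharp W_j$, so the claim implies that the $t_w$, $w\in W_j$, are algebraically independent. The claim is trivial for $j=0$. If it holds for $j$ and $w\in W$ has level $j+1$, then
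\[
d_w(q_w-q_x)t_w=\sum_{v\in\pi(w)}t_v\ne0 .
\]
Thus adjoining $t_w$ is the same as adjoining $q_w$, and the claim follows for $j+1$. Finally $\sum_{w\in\pi(x)}t_w\ne0$, so $u_x$ has a simple pole at $q_x$.

(2) Let $x\in G_k$. Among the $u_w$ in the relation, only $u_x$ is singular at $q_x$. The double pole gives $\eta_x=0$. The residue then gives $\sum_yc_{xy}u_y(q_x)=0$, so $c_{xy}=0$ by (1). Now repeat the argument with $k-1,\dots,1$ in place of $k$.
\end{proof}

We shall use several times the following fact. If finitely many functions converge pointwise to linearly independent functions, then they are eventually linearly independent. Indeed, independence is detected by a determinant of values.

\subsection{Generic potentials}

\begin{prop}\label{generic}
Let $\GG$ be a graph with boundary and let $q\in\RR^G$ be generic. Let $\GG'$ be a truncated graph with the same boundary, and let $q'\in\CC^{G'}$. If $\Lambda'(\cdot\,;q')=\Lambda(\cdot\,;q)$, there is an isomorphism $\GG\to\GG'$ which fixes $Z$ pointwise and carries $d$ to $d'$ and $q$ to $q'$.
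\end{prop}

\begin{proof}
\emph{Step 1: scaling.} Let $\eps=1/n$, $n\in\mathbb N$. Since $q$ is generic, $q\mapsto q/\eps$ defines an automorphism of $\QQ(q)$. It extends to a field embedding $\sigma_\eps:\QQ(q,q')\to\CC$, because $\CC$ is algebraically closed and has infinite transcendence degree over $\QQ$. Put $p=p^\eps=\eps\,\sigma_\eps(q')$. The matrices $A,B,D,A',B',D'$ have integer entries. Applying $\sigma_\eps$ to the coefficients of the identity $\Lambda=\Lambda'$ therefore gives $\Lambda(\cdot\,;q/\eps)=\Lambda'(\cdot\,;p/\eps)$.

Choose $s\in\RR^Z$ with $(s,q)$ generic. Then
\begin{equation}\label{equal}
m(\mu;q)=m'(\mu;p).
\end{equation}
We let $\eps\to0$ along a subsequence for which $p\to\xi\in(\CC\cup\{\infty\})^{G'}$. Below, $u_x$ denotes the function \eqref{rec} for $(\GG,q)$.

We prove the following statement by induction on $k$.

\smallskip
\noindent$(\mathrm I_k)$ The sets $G_j$ and $G'_j$, $j\le k$, can be identified, by the identity on $Z$, so that $d'_x=d_x$, $\pi'(x)=\pi(x)$ and $\xi_x=q_x$ for $1\le|x|\le k$, and so that the edges inside $G_j$ are the same in both graphs for $j<k$.
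\smallskip

The statement $(\mathrm I_0)$ is trivial. Assume $(\mathrm I_k)$. Then the functions \eqref{rec} for $(\GG',\xi)$ coincide with the $u_x$ up to level $k$.

\emph{Step 2: the edges inside $G_k$.} For $k=0$ there are none, so let $k\ge1$. Let $\mathbb K$ be the truncated graph obtained by deleting the vertices of level greater than $k$ and the edges inside $G_k$. It is the same for $\GG$ and $\GG'$.

A walk in \eqref{walks} which is not contained in $\mathbb K$ has length at least $2k+1$. Equality holds exactly when it consists of a shortest path from $Z$ to level $k$, an edge inside $G_k$, and a shortest path back to $Z$. Put
\[
R=\sum_{\{x,y\}\subset G_k,\ x\neq y}(A_{xy}-A'_{xy})u_xu_y .
\]
Then \eqref{equal} reads
\[
m_{\mathbb K}(\mu;q)-m_{\mathbb K}(\mu;p)+2\eps^{2k+1}\big(R+o(1)\big)=0 .
\]
On the other hand, \eqref{resid} on $\mathbb K$ gives
\begin{equation}\label{diff}
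m_{\mathbb K}(\mu;q)-m_{\mathbb K}(\mu;p)=\sum_{1\le|x|\le k}\eps^{2|x|}d_x(p_x-q_x)\big(u_x^2+o(1)\big).
\end{equation}
So the functions $u_x^2+o(1)$ and $R+o(1)$ satisfy a nontrivial linear relation for each small $\eps$. Hence their limits are linearly dependent. By Lemma \ref{indep}(2), this forces $A_{xy}=A'_{xy}$ for all $x,y\in G_k$.

\emph{Step 3: the next level.} For $x\in G_{k+1}$ put
\[
Y_x=\{y\in G'_{k+1};\ \xi_y=q_x\}.
\]
These sets are pairwise disjoint. Take a closed disc centred at $q_x$ which contains none of the numbers $q_v$, $\xi_y$ different from $q_x$, and integrate \eqref{equal} over its boundary. For small $\eps$, a walk in $\GG'$ contributes only if it visits a vertex $y$ with $\xi_y=q_x$. By $(\mathrm I_k)$ such a vertex has level at least $k+1$. Thus the walk has length at least $2k+2$, with equality exactly when it goes to some $y\in Y_x$ and back along shortest paths. The same holds in $\GG$, with $\{x\}$ in place of $Y_x$. Dividing by $\eps^{2k+2}$ and passing to the limit, we obtain
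\begin{equation}\label{forms}
\frac1{d_x}\Big(\sum_{w\in\pi(x)}t_w\Big)^2=\sum_{y\in Y_x}\frac1{d'_y}\Big(\sum_{w\in\pi'(y)}t_w\Big)^2,\qquad t_w=u_w(q_x).
\end{equation}

Both sides are quadratic forms with rational coefficients. By Lemma \ref{indep}(1), \eqref{forms} holds for all $t\in\RR^{G_k}$. Each linear form on the right must then vanish on the kernel of the linear form on the left. As their coefficients are $0$ or $1$, we get
\begin{equation}\label{cluster}
\pi'(y)=\pi(x)\quad(y\in Y_x),\qquad \sum_{y\in Y_x}\frac1{d'_y}=\frac1{d_x}.
\end{equation}
In particular $Y_x\ne\emptyset$.

We now count edges. A vertex $w\in G_k$ has exactly $d_w$ neighbours in $\GG$ and at most $d'_w=d_w$ in $\GG'$. Its neighbours of level at most $k$ are the same in both graphs, by $(\mathrm I_k)$ and Step 2. So $\GG'$ has no more edges between levels $k$ and $k+1$ than $\GG$ has, and
\[
\sum_{x\in G_{k+1}}\sharp Y_x\cdot\sharp\pi(x)\le\sum_{y\in G'_{k+1}}\sharp\pi'(y)\le\sum_{x\in G_{k+1}}\sharp\pi(x).
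\]
It follows that each $Y_x$ is a single vertex and that these vertices exhaust $G'_{k+1}$. In particular, $G'_{k+1}$ is empty if $G_{k+1}$ is. Together with \eqref{cluster}, this proves $(\mathrm I_{k+1})$.

\emph{Step 4: the potential.} For large $k$ we have $\GG=\GG'=\mathbb K$, so the left side of \eqref{diff} vanishes. The $u_x^2$ are linearly independent, hence $p^\eps=q$ for small $\eps$ in our subsequence. This says that $\sigma_\eps(q')=\sigma_\eps(q)$, and so $q'=q$.
\end{proof}

\subsection{A neighbourhood of a generic potential}
There are infinitely many competing graphs, and their degrees and potentials are unbounded. Passing to an open set of potentials therefore requires a compactness argument.

\begin{prop}\label{open}
If $q\in\RR^G$ is generic, then $(\GG,\tilde q)$ is rigid for all real $\tilde q$ near $q$.
\end{prop}

\begin{proof}
Suppose not. Then there are $q^n\to q$ and pairs $(\GG_n,p^n)$, with $p^n$ real, which have the same boundary and D-N map as $(\GG,q^n)$ but admit no isomorphism with it fixing $Z$.

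\emph{Step 1: a limit graph.} We label vertices of the $\GG_n$ in rounds, passing to a subsequence in each round. The vertices of $Z$ are labelled from the start, and in the first round we label their neighbours, whose number is bounded. Along a subsequence, the adjacency relations among labelled vertices do not depend on $n$, and each new vertex $y$ is of one of two kinds:
\begin{itemize}
\item \emph{tame}: its degree $d^n_y=d'_y$ is constant and $p^n_y\to p_y\in\RR$;
\item \emph{wild}: $d^n_y(1+|p_y^n|)\to\infty$.
\end{itemize}
In each later round we treat in the same way the unlabelled neighbours of the tame vertices found so far. Finally we take a diagonal subsequence.

Let $\GG'$ be the graph induced on $Z$ and the set $G'$ of all tame vertices, with the numbers $d'_y$ and with $d'_z=d_z$ on $Z$. It is locally finite and has all the properties of a truncated graph, except that it might be infinite.

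\emph{Step 2: its D-N map.} Fix $\lambda$ with $\operatorname{Im}\lambda\ge2$. In $\GG_n$, the weights $\omega_y=(d^n_y(p^n_y-\lambda))^{-1}$ satisfy $|\omega_y|\le1/(2d^n_y)$. Consequently, for $z\in Z$ and $j\ge0$,
\begin{equation}\label{tail}
\sum_{z\sim v_1\sim\dots\sim v_{j+1}}|\omega_{v_1}\cdots\omega_{v_j}|\le d_z2^{-j},
\end{equation}
where $v_1,\dots,v_j$ are interior vertices and $v_{j+1}$ is arbitrary. The $(z,w)$ entry of the D-N map is the sum of these products over $j\ge1$ and the walks with $v_{j+1}=w$. By \eqref{tail}, the series converges uniformly in $n$.

Fix $j$ and let $n$ be large. Read backwards from $w$, such a walk either stays in $\GG'$, or follows a walk in $\GG'$ and then steps to a wild vertex $y$. There are finitely many possibilities for this final part, independently of $n$, and $\omega_y\to0$. The preceding parts have total absolute weight at most $d_z$ by \eqref{tail}. So only the walks in $\GG'$ survive in the limit.

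The operator $H'=p-(D')^{-1}A'$ is self-adjoint in $\ell^2(G',d')$, since $p$ is real and $\|(D')^{-1}A'\|\le1$. Put $b'=(D')^{-1}B'\one$. The Neumann series for $(H'-\lambda)^{-1}$ is the sum over walks in $\GG'$, so
\[
\langle(H'-\lambda)^{-1}b',b'\rangle=\lim_{n\to\infty}\one^T\Lambda(\lambda;q^n)\one=\one^T\Lambda(\lambda;q)\one .
\]
The right side is rational. Hence the spectral measure of $b'$ has finite support, and the finitely supported vectors $(H')^jb'$ span a finite-dimensional space. But $(H')^{j-1}b'$ vanishes beyond level $j$, and is nonzero at every vertex of level $j$, because all shortest paths contribute with the same sign. Thus $\GG'$ has finitely many levels and is finite. The convergence above now gives $\Lambda'(\cdot\,;p)=\Lambda(\cdot\,;q)$.

By Proposition \ref{generic} we may identify $(\GG',d',p)$ with $(\GG,d,q)$. Each vertex $v$ of $\GG'$ therefore has all of its $d'_v$ neighbours in $\GG'$. So there are no wild vertices, $\GG_n=\GG$ for large $n$, and $p^n\to q$.

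\emph{Step 3: local injectivity.} Choose $s$ with $(s,q)$ generic. We claim that the functions $\Psi_x(\cdot\,;q)^2$, $x\in G$, are linearly independent over $\CC$. Otherwise they would be dependent over their field of coefficients $\QQ(s,q)$. Applying the automorphism $(s,q)\mapsto(s,q/\eps)$, we would find that the functions $\eps^{-2|x|}U_x^2$, formed with the potential $q$, are dependent for all rational $\eps\neq0$. Their limits $u_x^2$ are independent by Lemma \ref{indep}(2), which proves the claim.

By \eqref{resid},
\[
\sum_{x\in G}d_x(p^n_x-q^n_x)\Psi_x(\lambda;q^n)\Psi_x(\lambda;p^n)=0 .
\]
For nonreal $\lambda$ the products converge to $\Psi_x(\lambda;q)^2$. Hence $p^n=q^n$ for large $n$, a contradiction.
\end{proof}

\subsection{Uniqueness for an arbitrary graph}
Part (2) of the next theorem is in the spirit of Friedland's finiteness theorem for the additive inverse eigenvalue problem \cite{F}. It does not follow directly from that theorem, as some eigenvalues may be invisible from the boundary.

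\begin{theorem}\label{bvp}
Let $\GG$ be any graph with boundary, and let $F$ be its core.

\noindent(1) There is an open dense set $\mathcal U\subset\RR^F$ of full measure, containing all generic vectors, such that $(\GG,q)$ is rigid whenever $q|_F\in\mathcal U$. It depends only on $F$ and the edges incident to $F$. If $F=\emptyset$, then $(\GG,q)$ is rigid for every $q\in\RR^G$.

\noindent(2) Only finitely many real potentials on $\GG$ can have the same D-N map.
\end{theorem}

\begin{proof}
(1) Let $(\GG',q')$ have the same boundary and D-N map as $(\GG,q)$. Apply Lemma \ref{peel} as long as some boundary vertex has degree one. The vertex $x$ in that lemma belongs to no fort, so the core does not change. When the process stops, the remaining interior is a fort, and hence equals $F$. By the lemma, an isomorphism of the reduced pairs fixing their boundary is also an isomorphism of the original pairs.

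If $F=\emptyset$, all boundary degrees of the reduced graphs are zero, so both interiors are empty and we are done. Otherwise discard the isolated boundary vertices, and let $\mathcal U$ be the interior of the set of potentials for which the reduced graph is rigid. It contains all generic vectors by Proposition \ref{open}. The remaining vectors lie on countably many algebraic hypersurfaces, so $\mathcal U$ has full measure and is dense.

(2) Let $P$ be the monic polynomial with simple zeros at the poles of the given function $\one^T\Lambda\one$. By \eqref{herg} and the spectral theorem, all the potentials in question belong to the algebraic set
\[
X=\{q\in\CC^G;\ P(H_q)b=0\}.
\]
A bounded complex algebraic set is finite, so it suffices to show that $X$ is bounded. Take $s=\one$. For $q\in X$, the vector $P(\lambda)\Psi(\lambda;q)$ is a polynomial in $\lambda$.

Suppose that $X$ contains an unbounded sequence. We may assume that each coordinate is bounded or tends to infinity. Among the coordinates of the second kind choose one, $q_y$, with $|y|$ minimal. Put $\eps=1/q_y$ and $p=\eps q$, and pass to a subsequence with $p\to\xi$. Then $\xi_y=1$, and $\xi_x=0$ for $1\le|x|<|y|$. By \eqref{rec},
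\[
\eps^{-|y|}U_y(\mu)\to c\,(-\mu)^{1-|y|}(1-\mu)^{-1},\qquad c>0,
\]
uniformly on a small circle around $1$. The limit has a nonzero integral over this circle. However, the poles of $U_y$ lie in $\eps P^{-1}(0)$ and tend to $0$. This contradicts Cauchy's theorem.
\end{proof}

\begin{remark}
Part (1) depends on the normalization in \eqref{ham}, and is not a consequence of counting parameters. Replace $D$ by the identity, let $Z=\{z\}$, and write $t=c-\lambda$. Two leaves attached to $z$, with potentials $c\pm r$, have $\Lambda=2t/(t^2-r^2)$. A four-cycle through $z$, with successive potentials $c+\rho$, $c$, $c-\rho$, has $\Lambda=2t/(t^2-\rho^2-2)$. For this operator uniqueness fails on the open set $r^2>2$.
\end{remark}

\section{Inverse scattering for the discrete Hamiltonian}\label{scat}

The forward problem for \eqref{ham} was solved in \cite{AIM16}, and the passage from the S-matrix to the D-N map in \cite{AIM18}. Neither requires the Two-Points Condition for the perturbed graph. We recall what is needed in the form given in \cite[\S5]{BEILL}.

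\subsection{Lattices, perturbations and the S-matrix}\label{lattices}
Let $\Gamma_0$ be a connected $\ZZ^d$-periodic graph of constant degree, with vertex set $\mathcal V_0$. Let $\widehat H_0$ be the operator \eqref{ham} on $\Gamma_0$ with $q=0$. Denote its Floquet matrix by $H_0(\theta)$, $\theta\in\mathbb T^d$, and put $\chi(\theta,\lambda)=\det(H_0(\theta)-\lambda)$. For $\Omega\subset\mathcal V_0$, let $\partial\Omega$ be the set of vertices outside $\Omega$ with a neighbour in $\Omega$. The assumptions of \cite{BEILL} on the lattice are as follows.

\smallskip
\noindent\textbf{(D-1)} For $\lambda\in\sigma(\widehat H_0)$ outside a set $\mathcal T_1$, the zeros of $\nabla_\theta\chi$ on the complex variety $\{\chi(\cdot,\lambda)=0\}$ form a discrete set. Every connected component of the rest of the variety meets $\mathbb T^d$ in a real analytic manifold of dimension $d-1$.

\noindent\textbf{(D-2)} For $\lambda\in\sigma(\widehat H_0)$ outside a finite set $\mathcal T_0$, the real level sets of different band functions are disjoint.

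\noindent\textbf{(D-3)} For the same $\lambda$, the gradient $\nabla_\theta\chi$ does not vanish on these level sets.

\noindent\textbf{(D-4)} There is an increasing exhaustion of $\mathcal V_0$ by finite connected sets $\Omega_k$ which, with boundaries $\partial\Omega_k$, satisfy (C-1) and (C-2), and such that unique continuation from infinity holds on each $\mathcal V_0\setminus\Omega_k$.
\smallskip

We call the energies in $\mathcal I=\sigma(\widehat H_0)\setminus(\mathcal T_0\cup\mathcal T_1)$ \emph{admissible}. The square and hexagonal lattices satisfy these assumptions, with only finitely many points of the spectrum excluded \cite[\S5.1]{BEILL}.

Fix $\Omega=\Omega_k$. A \emph{perturbation in $\Omega$} is a graph $\Gamma$ obtained by replacing the subgraph on $\Omega$ with an arbitrary finite connected simple graph, with vertex set $G$. As in \cite{BEILL}, the edges between $\Omega$ and $\partial\Omega$ are retained, together with their endpoints. The edges incident to $G$ form a graph $\GG_\Gamma$ with boundary $Z=\partial\Omega$. The core of $\GG_\Gamma$ is the core of $\Gamma$ defined in the introduction. All perturbations in $\Omega$ give graphs with the same boundary. Potentials are real and supported in $G$.

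For $\lambda\in\mathcal I\setminus\sigma_p(\widehat H)$, the S-matrix $S(\lambda)$ maps the incoming data at infinity of a generalized eigenfunction of $\widehat H$ to its outgoing data \cite[Theorem 5.3]{BEILL}.

\begin{prop}[{\cite[Theorem 4.5]{AIM18}, \cite[Theorems 5.5, 5.6]{BEILL}}]\label{SDN}
Assume (D-1)--(D-4). Let $\Gamma,\Gamma'$ be perturbations in $\Omega$ with potentials $q,q'$. Let $\lambda\in\mathcal I$ be an eigenvalue of neither of the finite matrices $H_q$, $H'_{q'}$. Then $S(\lambda)=S'(\lambda)$ if and only if $\Lambda(\lambda;q)=\Lambda'(\lambda;q')$.
\end{prop}

The D-N map in these references differs from ours by a known diagonal factor. They also exclude the eigenvalues of $\widehat H$, which we have done implicitly. Indeed, an eigenfunction with eigenvalue in $\mathcal I$ has finite support by the Rellich type theorem \cite[Theorem 5.1]{AIM16}. It vanishes outside $G$ by (D-4), and so it is an eigenvector of $H_q$.

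\subsection{The inverse scattering problem}

\begin{theorem}\label{main}
Let $\Gamma_0$ satisfy (D-1)--(D-4), let $\Gamma$ be any perturbation in $\Omega$, and let $F$ be its core. There is an open dense set $\mathcal U\subset\RR^F$ of full measure, containing all generic vectors, with the following property. Let $q$ be a potential on $\Gamma$, let $\Gamma'$ be any perturbation in $\Omega$ with any potential $q'$, and suppose that
\[
S(\lambda)=S'(\lambda)\quad\text{for infinitely many }\lambda\in\mathcal I .
\]

\noindent(1) If $q|_F\in\mathcal U$, in particular if $F=\emptyset$, there is a graph isomorphism $\Gamma\to\Gamma'$ which is the identity outside $G$ and carries $q$ to $q'$.

\noindent(2) For every $q$ and every given $\Gamma'$, there are at most finitely many such $q'$.

\noindent If $\GG_\Gamma$ satisfies the Two-Points Condition, then $F=\emptyset$.
\end{theorem}

\begin{proof}
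By Proposition \ref{SDN}, the rational functions $\Lambda(\cdot\,;q)$ and $\Lambda'(\cdot\,;q')$ agree at infinitely many points, so they are equal. Apply Theorem \ref{bvp}(1) to $\GG_\Gamma$ and Theorem \ref{bvp}(2) to $\GG_{\Gamma'}$. The last assertion is Lemma \ref{twopoints}.
\end{proof}

A perturbation in $\Omega$ is also one in $\Omega_k$ for all large $k$. On the standard lattices, enlarging the region eventually has no effect on the core.

\begin{cor}\label{location}
Let $\Gamma_0$ be the square or the hexagonal lattice. For a given $\Gamma$, the core $F$ and the set $\mathcal U$ associated with $\Omega_k$ do not depend on $k$ for large $k$. With these $F$ and $\mathcal U$, the uniqueness in Theorem \ref{main}(1) holds among all local perturbations of $\Gamma_0$, wherever they are located.
\end{cor}

\begin{proof}
Let $h$ be the scalar product with a unit vector parallel to an edge in the square case, or perpendicular to an edge in the hexagonal case. Every lattice vertex $x$ has a neighbour $x^+$ such that $h>h(x)$ at $x^+$ and at all neighbours of $x^+$ other than $x$.

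Let $\Gamma$ be a perturbation in $\Omega$, and let $S$ be any finite fort of $\Gamma$. Suppose that $x$ maximizes $h$ on $S\setminus G$ and that $h(x)>\max_{\Omega\cup\partial\Omega}h$. Then $x^+\notin S$ has exactly one neighbour in $S$, which is impossible. Letting $h$ vary, we see that all finite forts lie in one finite set.
\end{proof}

\begin{cor}\label{graphene}
Let $\Gamma$ be a connected plane graph with all degrees equal to three, which coincides with the hexagonal lattice outside a bounded set. Suppose that the lengths $|f|$ of its faces satisfy
\[
\sum_f\max(6-|f|,0)\le5 .
\]
Then the core is empty. Thus, for every finitely supported $q$, the S-matrix determines $(\Gamma,q)$ among all local perturbations, planar or not.
\end{cor}

\begin{proof}
Suppose that $S$ is a nonempty finite fort. Let $P$ be a component of the subgraph formed by the edges incident to $S$. All its degrees are at least two. Add to $P$ everything that lies in its bounded faces. We obtain a finite connected plane graph $\widetilde P$, whose degrees are two or three and whose bounded faces are faces of $\Gamma$.

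Let $n_2$ be the number of vertices of degree two in $\widetilde P$, and let $\ell$ be the length of its outer boundary walk. These $n_2$ vertices lie on the walk and are not in $S$, while every edge of the walk has an end in $S$. Hence $2n_2\le\ell$. Euler's formula now gives, for the sum over the bounded faces of $\widetilde P$,
\[
\sum_f(6-|f|)=6+\ell-2n_2\ge6,
\]
contrary to the assumption.
\end{proof}

\begin{example}
Corollary \ref{graphene} allows up to five pentagons and any number of faces of length at least six. It covers the Stone--Wales defect and the divacancies 5-8-5, 555-777 and 5555-6-7777.

For an elementary case outside (C-2), attach a leaf $y$ to a vertex $v$ of the square lattice. The set $\{v,y\}$ has only one extreme point. If a finite fort contained lattice vertices, both the right neighbour of a rightmost one and the left neighbour of a leftmost one would have to be $v$. This is impossible, and $\{y\}$ is not a fort. So the core is empty.
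\end{example}

\subsection{Limits of uniqueness}
The first example uses the known gluing of symmetric points, cf.\ \cite{BK,K}. The next two use Godsil--McKay switching \cite{GM}.

\begin{example}[The exceptional set can contain a hyperplane]
At a vertex $v\in\Omega$ attach either a four-cycle $v,x_1,y,x_2$, or two paths $v,x_1,y_1$ and $v,x_2,y_2$. Let the potential be $\alpha$ at $x_1,x_2$ and $\beta$ at $y,y_1,y_2$. For nonreal $\lambda$, the solution on the attached part with a given value $u(v)$ is symmetric. In both cases it is determined by
\[
2(\alpha-\lambda)u(x)=u(v)+u(y),\qquad(\beta-\lambda)u(y)=u(x).
\]
So these nonisomorphic graphs have the same D-N map, and the same S-matrix at all but finitely many admissible energies. For the first graph $\{x_1,x_2,y\}\subset F$, and $\mathcal U$ misses the hyperplane $q_{x_1}=q_{x_2}$.
\end{example}

\begin{example}[Unique continuation is not enough]
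Choose six vertices $v_{ij}$, $1\le i<j\le4$, on the line $n_1=0$ in $\ZZ^2$, and add four vertices $x_1,\dots,x_4$. In $\Gamma$ join $v_{ij}$ to $x_i$ and $x_j$. In $\Gamma'$ join it to the other two new vertices.

On either graph, and for any potential, a finitely supported solution of $(\widehat H-\lambda)u=0$ is zero. Indeed, the equations off the line force $u=0$ on $\ZZ^2$, and then $u(x_i)+u(x_j)=0$ for all $i\ne j$.

Now let $q$ take distinct nonzero values at the $v_{ij}$ and vanish elsewhere. Eliminating the $x_i$ produces between $v_{ij}$ and $v_{kl}$ the coupling $-\sharp(\{i,j\}\cap\{k,l\})/(3\lambda)$ in both graphs. So the D-N maps agree. The pairs are not isomorphic, since $v_{12},v_{13},v_{14}$ have a common neighbour only in $\Gamma$.
\end{example}

\begin{example}[Assumption (D-4) alone is not enough]
Let $\Gamma_0$ be the Cartesian product of $\ZZ^2$ and the complete graph on $\{1,\dots,10\}$. It satisfies (D-4), with $\Omega_k$ the union of the fibres over $[-k,k]^2$. Let $J$ be the identity on functions constant on each fibre, and minus the identity on functions with mean zero on each fibre. The adjacency operator has the disjoint spectra $[5,13]$ and $[-5,3]$ on these two subspaces. Hence $J$ is a function of $\widehat H_0$.

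Choose seven pairwise nonadjacent sites $a,b_i,c_i$, $i=1,2,3$, on the line $n_1=0$, and put $Y_i=\{1,2,3,4,4+i\}$. To form $\Gamma$, join every vertex of $\{a\}\times Y_i$ to the whole fibre over $b_i$, and every vertex of $\{a\}\times Y_i^c$ to the whole fibre over $c_i$. To form $\Gamma'$, interchange $Y_i$ and $Y_i^c$. Let $q=q'$ equal $i$ on the fibre over $b_i$ and vanish elsewhere.

Both graphs satisfy (C-1) and (C-2) in a large box. Indeed, the new edges do not change $n_1$, so every point of a set at which $n_1$ is maximal or minimal is extreme. The pairs are not isomorphic: the number of vertices with neighbours of each of the potentials $1,2,3$ is four in $\Gamma$ and three in $\Gamma'$.

The degrees and the potential are constant on fibres, and on a fibre $J\one_{Y_i}=\one_{Y_i^c}$. Therefore $\widehat H'=J\widehat HJ$. After conjugation by the square root of the degree, both operators are finite rank perturbations of $\widehat H_0$, and their wave operators satisfy $W'_\pm=JW_\pm J$. The scattering operator $S=W_+^*W_-$ commutes with $\widehat H_0$, hence with $J$. Thus $S'=JSJ=S$.
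\end{example}

Finally, the number of energies in Theorem \ref{main} is optimal for every defect and every potential.

\begin{prop}
Let $\Gamma$ be a perturbation in $\Omega$ with $\sharp G\ge2$, and let $q$ be any potential. Given distinct $\lambda_1,\dots,\lambda_r\in\mathcal I\setminus\sigma_p(\widehat H)$, there are a perturbation $\Gamma'$ in $\Omega$ with $\sharp G'>\sharp G$ and a potential $q'$ such that $S'(\lambda_j)=S(\lambda_j)$ for all $j$.
\end{prop}

\begin{proof}
The extreme points of the spectrum belong to $\mathcal T_0$, so $\lambda_j=-\cos\theta_j$ with $0<\theta_j<\pi$. Choose $n\ge r$ with $n\theta_j\notin\pi\ZZ$ for all $j$. A chain of $n$ vertices of degree two, with potential $p\in\RR^n$, has the transfer matrix
\[
T(\lambda;p)=T_n\cdots T_1,\qquad T_i=\begin{pmatrix}2(p_i-\lambda)&-1\\1&0\end{pmatrix}.
\]
Its trace $\tau(\lambda;p)$ satisfies $\tau(\lambda_j;0)=2\cos n\theta_j\in(-2,2)$. For $1\le i\le n$, the coefficient of $\lambda^{n-i}$ in $\tau$ is $\pm2^n$ times the $i$th elementary symmetric polynomial of $p$, plus terms of lower degree. The Jacobian of these $n$ coefficients is thus a nonzero polynomial.

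As $r\le n$, the map $p\mapsto(\tau(\lambda_j;p))_{j\le r}$ is a submersion at points arbitrarily near $0$. We can therefore choose $p$ so that every $\tau(\lambda_j;p)$ lies in $(-2,2)\cap2\cos(\pi\QQ)$. The matrices $T(\lambda_j;p)$ then have finite order. Repeating the chain, we obtain a chain $x_1,\dots,x_N$ whose transfer matrix is the identity at every $\lambda_j$.

Insert this chain in an edge $vw$ of $G$. At the energies $\lambda_j$, the equations on the chain give $u(x_1)=u(w)$ and $u(x_N)=u(v)$, and impose no other condition on $u(v),u(w)$. Hence restriction is a bijection between the solutions on the new graph and those on $\Gamma$, and the S-matrices agree.
\end{proof}

\section{Inverse scattering for quantum graphs}\label{qg}

On the square and hexagonal lattices with unperturbed structure, the couplings and the symmetric edge potentials were recovered in \cite{ABE}. Here the edge potential is known, while the graph and the couplings are not.

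Let $\Gamma$ be a perturbation in $\Omega$. Identify every edge with $[0,1]$ and let it carry the operator $-d^2/dz^2+V(z)$, where $V\in L^2(0,1)$ is real and $V(z)=V(1-z)$. At the vertices impose continuity and
\[
\sum_{e\sim v}u_e'(v)=C_vu(v),\qquad C_v=d_v(\kappa+q_v),
\]
with derivatives directed away from $v$. Here $\kappa\in\RR$, and $q$ is real and supported in $G$. Let $y(z,\lambda)$ solve $-y''+Vy=\lambda y$ with $y(0)=0$, $y'(0)=1$, and define the entire functions
\[
\phi(\lambda)=y(1,\lambda),\qquad E(\lambda)=-y'(1,\lambda)-\kappa\phi(\lambda).
\]

If $\phi(\lambda)\ne0$, a solution on the edge $e=vw$ satisfies
\[
u_e'(v)=\frac{u(w)-y'(1,\lambda)u(v)}{\phi(\lambda)}.
\]
So the vertex conditions become the eigenvalue equation for \eqref{ham} with potential $\phi(\lambda)q$ and energy $E(\lambda)$. The S-matrix of the quantum graph at $\lambda$ is the S-matrix of this discrete problem, up to conventions which depend only on the unperturbed system \cite[Corollary 6.16, Remark 6.17]{BEILL}.

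\begin{lemma}\label{curve}
If a polynomial $R$ satisfies $R(E(\lambda),\phi(\lambda))\equiv0$, then $R=0$.
\end{lemma}

\begin{proof}
Otherwise, after dividing $R(e,t)$ by a power of $t$, we may assume that $R(\cdot,0)\ne0$. Take $\lambda=(2\pi n+\theta)^2$ with $\theta\in\RR$, and let $n\to\infty$. The standard asymptotics of $y$ give $\phi(\lambda)\to0$ and $E(\lambda)\to-\cos\theta$. Hence $R(-\cos\theta,0)=0$ for all $\theta$, a contradiction.
\end{proof}

\begin{theorem}\label{quantum}
Let $\Gamma_0$, $\Gamma$, $F$ and $\mathcal U$ be as in Theorem \ref{main}. Suppose that $F=\emptyset$ or, more generally, that $(C_v/d_v-\kappa)_{v\in F}\in\mathcal U$. Let $\Gamma'$ be any perturbation in $\Omega$, with the same $V$ and $\kappa$ and arbitrary real couplings $C'_v$ on $G'$. Assume that the S-matrices of the two quantum graphs agree, wherever both are defined, on a nonempty open interval $I$ with $E(I)\subset\mathcal I$. Then there is an isomorphism $\Phi:\Gamma\to\Gamma'$, equal to the identity outside $G$, such that $C'_{\Phi(v)}=C_v$ for all $v$.
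\end{theorem}

\begin{proof}
The polynomial
\[
\delta(e,t)=t\,\det\big(D(tq-e)-A\big)\det\big(D'(tq'-e)-A'\big)
\]
is nonzero. By Lemma \ref{curve}, the zeros of $\delta(E(\lambda),\phi(\lambda))$ are isolated. At all other points of $I$, Proposition \ref{SDN} gives
\[
\Lambda\big(E(\lambda);\phi(\lambda)q\big)=\Lambda'\big(E(\lambda);\phi(\lambda)q'\big).
\]
The entries of $\delta(e,t)\big(\Lambda(e;tq)-\Lambda'(e;tq')\big)$ are polynomials in $(e,t)$. By analytic continuation they vanish at $(E(\lambda),\phi(\lambda))$ for all $\lambda$, so they are zero by Lemma \ref{curve}. Taking $t=1$, we obtain $\Lambda(\cdot\,;q)=\Lambda'(\cdot\,;q')$, and Theorem \ref{bvp}(1) applies.
\end{proof}

\end{document}
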